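\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}
\numberwithin{equation}{section}

\begin{document}

\title[Equations of abelian quotient singularities]{The number of equations of an elementary abelian quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
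Let $G$ be an elementary abelian $\ell$-group of rank $r$ acting
faithfully and without reflections on a vector space $V$, in
characteristic different from $\ell$. The generating invariants embed
$V/G$ in an affine space of dimension $N$. We prove that the least
number of equations defining $V/G$ as a set is $N-r-c$, where $c$ is the
number of indecomposable factors of the action. This holds for every
$\ell$ in positive characteristic and for $\ell=2,3$ in characteristic
zero. In the remaining cases we determine the number up to one equation
for each factor. As an application, we show that in characteristic
different from two the affine variety of principal minors of symmetric
$n\times n$ matrices, $n\ge3$, is defined by $2^n-2n-1$ equations and by
no fewer.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{arithmetical rank} $\ara X$ of an algebraic set
$X\subset k^N$ is the least number of polynomials whose common zero set
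is $X$. It lies between $\codim X$ and $N$ (see \cite{EE}), and $X$ is a
\emph{set-theoretic complete intersection} when it equals $\codim X$.
Computing it is a classical problem, and it has been solved for few
families that are not set-theoretic complete intersections. The
best known ones come from the invariant theory of the classical groups:
determinantal varieties (Bruns and Schw\"anzl \cite{BS}) and their
symmetric and alternating analogues (Barile \cite{Ba95}).

Much less is known about the quotient $X=V/G$ of a vector space by a
finite group. Kac and Watanabe \cite{KW} proved that if $X$ is a complete
intersection, then $G$ is generated by elements $g$ with
$\rank(g-1)\le2$, and the complete intersections among these quotients
have been studied in detail (see \cite{Wa}, \cite{Na}). When $G$ is
abelian, $X$ is a simplicial toric variety. The arithmetical rank of such
varieties is the subject of a series of papers by Barile, Lyubeznik,
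Morales and Thoma (see for instance \cite{BMT}, \cite{BL}, \cite{Ba05},
\cite{Ba06}). They find classes where it exceeds the codimension by at
most one, and they show that it can depend on the characteristic. Their
upper bounds come mostly from systems of binomials, and in high
codimension these are far from optimal \cite{Ba06}. For
$G=\{\pm1\}$ the quotient is the variety of symmetric matrices of rank at
most one, and $\ara X=N-2$ by \cite{Ba95}.

Here we treat all the representations of the groups
$G=(\ZZ/\ell)^r$, where $\ell\neq\chr k$ is a prime. Suppose that $G$
acts faithfully and contains no reflections. Let $c$ be the largest
number of factors in a decomposition $V=\bigoplus V_j$, $G=\prod G_j$
with $V_j\ne0$ and $G_j\subset GL(V_j)$. Our main result
(Theorem \ref{main}) is the formula
\begin{equation}\label{formula}
\ara(V/G)=N-r-c
\end{equation}
for the minimal embedding $V/G\subset k^N$. We prove it for every $\ell$
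if $\chr k>0$, and for $\ell=2,3$ if $\chr k=0$. The theorem also covers
many groups of composite exponent, among them all cyclic groups acting
freely outside the origin and all groups given by totally unimodular
matrices. For all these groups we deduce that the condition of Kac and
Watanabe characterizes the set-theoretic complete intersections
(Corollary \ref{KWconverse}). If $\chr k=0$ and $\ell\ge5$, the right hand
side of (\ref{formula}) is still a lower bound, but in general we
attain it only up to one extra equation for each factor
(see Remark \ref{gap}).

The method does not require the variety to be normal or toric, and we
apply it to the affine variety $\cP_n\subset k^{2^n-1}$ of principal
minors of symmetric $n\times n$ matrices. Holtz and Sturmfels \cite{HS}
found a space of relations of degree four among these minors. Oeding
\cite{Oe} proved that this space, of dimension $\binom n35^{n-3}$,
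defines the variety over $\mathbb C$ as a set (see also \cite{AV}). We
prove that
\[\ara\cP_n=2^n-2n-1\]
for $n\ge3$ and $\chr k\ne2$ (Theorem \ref{minors}).

The lower bounds use \'etale cohomology, as in \cite{BS}. Over
$\mathbb C$, the homology of the quotient of a sphere by an elementary
abelian group was expressed by Swartz \cite{Sw} in terms of a matroid
(see also \cite{Hu}). We use the same matroid, and we prove the one
nonvanishing statement that we need in every characteristic. The main
new point is the construction of the equations. The matroid gives a
filtration of $X$ whose first term is built from the circuits and whose
successive differences are complete intersections. We show that each
difference can be added at the cost of a single equation.

In section 2 we introduce the groups, their matroids and the varieties to
be studied. Section 3 deals with the cohomology of the quotient and gives
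the lower bound. In section 4 we construct the equations, first for a
circuit and then recursively, and we prove the main results.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field and $d\ge2$ is an
integer invertible in $k$. We write $R=\ZZ/d$, and $\mu_d\subset k^*$ is
the group of $d$-th roots of unity. We fix a prime $\ell$ dividing $d$.
For matroids we follow \cite{Ox}, and we abbreviate $S\cup\{e\}$ and
$S\setminus\{e\}$ to $S+e$ and $S-e$.

\subsection{Diagonal groups}
Let $E$ be a finite set and let $V=k^E$, with coordinates $x_i$, $i\in E$.
A subgroup $G\subset\mu_d^E$ acts on $V$ diagonally, through characters
$\chi_i$ which generate the dual group $\widehat G$. We write
$\widehat G$ additively. For $S\subset E$, the stabilizer of a vector
with support $S$ is
\[G_S=\{g\in G\mid g_i=1\text{ for all }i\in S\},\]
and the dual of $G/G_S$ is the submodule
$\langle\chi_S\rangle\subset\widehat G$ spanned by the $\chi_i$, $i\in S$.

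\begin{defn}
The group $G\subset\mu_d^E$ is \emph{homocyclic} if all the stabilizers
$G_S$, including $G_\emptyset=G$, are free $R$-modules.
\end{defn}

Free $R$-modules are both projective and injective. Hence, if two terms
of a short exact sequence of finite $R$-modules are free, the sequence
splits and the third term is free too. In particular, $G$ is homocyclic
if and only if all the modules $\langle\chi_S\rangle$ are free. If $d$ is
prime, every subgroup of $\mu_d^E$ is homocyclic. So the definition
includes all faithful representations of elementary abelian groups of
order invertible in $k$. From now on $G$ is homocyclic, and $r$ is its
rank.

The ring $k[V]^G$ is spanned by the monomials $x^a$, $a\in\NN^E$, with
$\sum a_i\chi_i=0$. Its minimal generators are the nonconstant invariant
monomials that are not products of two nonconstant invariant monomials.
If $N$ is their number, they embed $V/G$ as a closed subvariety
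\[X=X(G)\subset k^N.\]

\subsection{The matroid of the action}
Let $\rho(S)$ be the rank of $\langle\chi_S\rangle$. Since this module is
a direct summand of $\widehat G$, the number $\rho(S)$ is also the
dimension of the span of the $\chi_i$, $i\in S$, in
$\widehat G/\ell\widehat G$. Thus $\rho$ is the rank function of a
matroid $M=M(G)$ of rank $r$ on $E$. The module of relations
\[\Gamma_S=\Big\{\gamma\in R^E\ \Big|\ \supp\gamma\subset S,\
\sum\gamma_i\chi_i=0\Big\}\]
is free, and its rank is the \emph{nullity} $\nu(S)=|S|-\rho(S)$.

Given a partition $E=E_1\sqcup\dots\sqcup E_c$, let $G^{(j)}$ be the
projection of $G$ to $\mu_d^{E_j}$. It is homocyclic of rank $\rho(E_j)$.
Comparing orders, we see that $G=\prod G^{(j)}$ if and only if
$r=\sum\rho(E_j)$, and then $X(G)=\prod X(G^{(j)})$ as embedded
varieties. The finest partition with this property is the partition
into the connected components of $M$. A component with one element is
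either a \emph{loop}, with $G^{(j)}=1$, or a \emph{coloop}, with
$G^{(j)}=\mu_d$. In both cases $X(G^{(j)})=k$. There are coloops exactly
when $G$ contains reflections.

\begin{notation}
We write $c$ for the number of connected components of $M$ and $b$ for
the number of coloops, and we put
\[\delta(G)=r+c-b.\]
So a component with one element contributes $1$ to $\delta(G)$, and any
other component $E_j$ contributes $\rho(E_j)+1$.
\end{notation}

For $S\subset E$, let $S^\circ\subset S$ be the union of the supports of
the elements of $\Gamma_S$. Then $\Gamma_{S^\circ}=\Gamma_S$. A set $T$
is \emph{cyclic} if $T=T^\circ$. A \emph{circuit} is a minimal set of
positive nullity.

\begin{lem}\label{cyclic}
Let $S\subset E$.
\begin{itemize}
\item[(a)] $S^\circ$ is the only cyclic subset of $S$ of nullity $\nu(S)$.
\item[(b)] If $C$ is a circuit, the $i$-th coordinate $\Gamma_C\to R$ is
bijective for every $i\in C$. In particular, $C$ is cyclic of nullity
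one.
\item[(c)] $\Gamma_S$ is the sum of the $\Gamma_C$ over the circuits
$C\subset S$.
\end{itemize}
\end{lem}

\begin{proof}
The set $S^\circ$ is cyclic of nullity $\nu(S)$. If $T\subset S$ has the
same nullity, then $\Gamma_T=\Gamma_S$, so $T^\circ=S^\circ$. This proves
(a). The kernel of the map in (b) is $\Gamma_{C-i}=0$, and $\Gamma_C$ is
free and nonzero, so the map is bijective. Therefore
$\Gamma_S=\Gamma_C\oplus\Gamma_{S-i}$ whenever $i\in C\subset S$, and (c)
follows by induction.
\end{proof}

By (b), a generator of $\Gamma_C$ has a unit of $R$ in each position
$i\in C$. We call $C$ \emph{two-valued} if at most two distinct units
occur. Our sharpest results hold under the following condition:
\begin{itemize}
\item[($\ast$)] $\chr k>0$, or every circuit of $M$ is two-valued.
\end{itemize}

\begin{example}\label{examples}
The following groups are homocyclic and satisfy ($\ast$) over any $k$.
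\begin{itemize}
\item[(a)] All subgroups of $\mu_2^E$ and of $\mu_3^E$, because the only
units are $\pm1$.
\item[(b)] Cyclic groups of order $d$ acting freely on $V\setminus\{0\}$,
because all their circuits have two elements.
\item[(c)] The image of the homomorphism $\mu_d^s\to\mu_d^E$ given by a
totally unimodular matrix with columns indexed by $E$. Indeed, any set
of columns spans a direct summand of $\ZZ^s$, and the minimal relations
among the columns have coefficients $\pm1$.
\end{itemize}
\end{example}

\subsection{Principal minors}\label{pm}
Suppose that $\chr k\ne2$ and $n\ge3$. Let $\cP_n\subset k^{2^n-1}$ be the
set of vectors $(\det A_I)_I$, where $A=(x_{ij})$ is a symmetric
$n\times n$ matrix and $I$ runs over the nonempty subsets of
$\{1,\dots,n\}$. Conjugation by diagonal matrices with entries $\pm1$
preserves these minors. It defines a group $G$ as above, with $d=2$ and
$r=n-1$. The diagonal entries are loops of $M(G)$, and the other entries
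form the cycle matroid of the complete graph $K_n$, which is connected.
Hence
\begin{equation}\label{deltapm}
\delta(G)=(n-1)+(n+1)=2n.
\end{equation}

It is convenient to replace the minors by cycle sums, as Lin and
Sturmfels do in \cite{LS}. For a cycle $C$ of $K_n$, let $x^C$ be the
product of the variables on its edges. Put $y_{ij}=x_{ij}^2$ for $i\ne j$
and, for $|I|\ge3$,
\[z_I=\sum_{C\text{ has vertex set }I}x^C .\]
If we sort permutations by their cycles, we find that $\det A_I$ is the
sum of $x_{ii}$, $-y_{ij}$ or $\pm2z_I$, according to the size of $I$, and
a polynomial in the functions attached to the proper subsets of $I$. So a
triangular automorphism of $k^{2^n-1}$ carries $\cP_n$ to the image of
the map $\psi=(x_{ii},y_{ij},z_I)$. This map is finite, and so $\cP_n$
is closed. The last statement in the next lemma is well known
(cf.\ \cite{EnS}).

\begin{lem}\label{induced}
Let $T$ be a subgraph of $K_n$, and restrict all functions to the
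matrices whose nonzero entries outside the diagonal are those indexed by
the edges of $T$. If $C$ is an induced cycle of $T$ with vertex set $I$,
then $z_I=x^C$. Every invariant is a polynomial in these monomials $x^C$,
the $x_{ii}$ and the $y_{ij}^{\pm1}$, $ij\in T$. Consequently, the fibers
of $\psi$ are the orbits of $G$.
\end{lem}

\begin{proof}
An induced cycle is the only cycle of $T$ on its vertex set, which gives
the first claim. A cycle with a chord is the sum modulo two of two
shorter cycles. So, by Lemma \ref{cyclic}(c), the induced cycles generate
$\Gamma_T$, which gives the second claim. Two matrices in the same fiber
of $\psi$ have the same graph $T$. Hence all invariants agree on them,
and they lie in one orbit.
\end{proof}

\section{The cohomology of the quotient}

In this section we prove that $X$ cannot be defined by fewer than
$N-\delta(G)$ equations. We write $H^i$ and $H^i_c$ for \'etale cohomology
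and \'etale cohomology with compact support, with coefficients in
$\ZZ/\ell$. We use their standard properties \cite{Mi}, including the
invariance under finite bijective morphisms. Recall that $H^i_c(k^m)$ is
nonzero only for $i=2m$, and that $H^i_c(k^*)$ is nonzero exactly for
$i=1,2$. The link with equations is the following known criterion
(see \cite{BS}).

\begin{lem}\label{criterion}
If $Z\subset k^N$ is defined by $s$ equations, then $H^i_c(Z)=0$ for
$i<N-s$.
\end{lem}

\begin{proof}
The complement $U$ of $Z$ is a union of $s$ affine open sets. An affine
variety of dimension $N$ has no cohomology above degree $N$, so the
Mayer--Vietoris sequence gives $H^j(U)=0$ for $j\ge N+s$. By Poincar\'e
duality, $H^j_c(U)=0$ for $j\le N-s$. Now use the exact sequence
$H^i_c(k^N)\to H^i_c(Z)\to H^{i+1}_c(U)$.
\end{proof}

\subsection{Deletion and contraction}
For $e\in E$, let $G\backslash e$ and $G/e$ be the projections of $G$ and
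of $G_{\{e\}}$ to $\mu_d^{E-e}$. Their characters are the $\chi_i$ and
the classes of the $\chi_i$ modulo $\chi_e$, respectively, for $i\ne e$.
So both groups are homocyclic, and their matroids are the deletion
$M\backslash e$ and the contraction $M/e$.

\begin{lem}\label{delcon}
If $e$ is not a loop, the closed subset $\{x_e^d=0\}$ of $X(G)$ is
isomorphic to $X(G\backslash e)$, and its complement $W_e$ is isomorphic
to $k^*\times X(G/e)$.
\end{lem}

\begin{proof}
The invariant monomials that do not involve $x_e$ are the invariant
monomials of $G\backslash e$, which proves the first claim. Let
$L=\{a\in\ZZ^E\mid\sum a_i\chi_i=0\}$, and let $L'\subset\ZZ^{E-e}$ be
the corresponding lattice for $G/e$. The coordinate ring of $W_e$ is the
algebra of the monoid $L\cap(\NN^{E-e}\times\ZZ)$. Forgetting $a_e$ maps
$L$ onto $L'$ with kernel $d\ZZ$. A splitting of this map identifies the
monoid with $\ZZ\times(L'\cap\NN^{E-e})$.
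\end{proof}

We thus have an exact sequence
\begin{multline}\label{les}
H^{i-1}_c(X(G\backslash e))\to H^i_c(W_e)\to H^i_c(X(G))\\
\to H^i_c(X(G\backslash e))\to H^{i+1}_c(W_e).
\end{multline}
To choose the element $e$ we need the dual form of a result of Murty
\cite{Mu}. We include a proof.

\begin{lem}\label{murty}
Let $M$ be a connected matroid with at least three elements. Then either
$M/e$ is connected for some $e$, or $M$ has two parallel elements.
\end{lem}

\begin{proof}
Since $M$ has no loops, submodularity gives
\begin{equation}\label{sep}
\rho(A+e)+\rho(B+e)\ge r+1\qquad\text{whenever }E-e=A\sqcup B.
\end{equation}
The separations of $M/e$ are the pairs of nonempty sets $(A,B)$ for which
equality holds. Suppose that every $M/e$ has a separation, and choose $e$
and $(A,B)$ with $|A|$ as small as possible. Take $f\in A$ and a
separation $(C,D)$ of $M/f$ with $e\in D$. By submodularity,
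\begin{align*}
\rho((A\cap C)+f)+\rho((A\cup C)+e)&\le\rho(A+e)+\rho(C+f),\\
\rho((B\cup D)+f)+\rho((B\cap D)+e)&\le\rho(B+e)+\rho(D+f).
\end{align*}
The right hand sides add up to $2r+2$. Moreover,
$E-f=(A\cap C)\sqcup(B\cup D)$ and $E-e=(A\cup C)\sqcup(B\cap D)$, so
equality holds in (\ref{sep}) for both of these partitions. As
$f\notin C$, the minimality of $|A|$ forces $A\cap C=\emptyset$. Hence
$C\subset B$.

Since $M$ is connected, $\rho(C)+\rho(D+f)\ge r+1$, and so
$\rho(C+f)=\rho(C)$. Therefore $\rho(B+e+f)=\rho(B+e)$, and
\[\rho(\{e,f\})\le\rho(A+e)+\rho(B+e+f)-r=1.\]
Thus $e$ and $f$ are parallel.
\end{proof}

\subsection{The lower bound}
We can now locate the first nonzero cohomology group of $X$ when the
matroid is connected.

\begin{prop}\label{cohomology}
Suppose that $E\neq\emptyset$.
\begin{itemize}
\item[(a)] $H^i_c(X)=0$ for $i\le r$.
\item[(b)] If $M$ is connected and $|E|\ge2$, then $H^{r+1}_c(X)\ne0$.
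\end{itemize}
\end{prop}

\begin{proof}
Both parts are proved by induction on $|E|$.

(a) If $|E|=1$, then $X=k$ and $r\le1$. Otherwise take $e\in E$. If $e$ is
a loop or a coloop, then $X=k\times X(G\backslash e)$ and $G\backslash e$
has rank at least $r-1$, so the K\"unneth formula applies. If not,
$G\backslash e$ has rank $r$ and $G/e$ has rank $r-1$. Then
$H^i_c(X(G\backslash e))$ and $H^i_c(W_e)$ vanish for $i\le r$, and we
conclude by (\ref{les}).

(b) If $|E|=2$, then $G$ is cyclic of order $d$ and acts freely on
$k^2\setminus\{0\}$, with quotient $U=X\setminus\{0\}$. Since
$H^1$ and $H^2$ of $k^2\setminus\{0\}$ vanish, the Hochschild--Serre
spectral sequence gives $H^2(U)=H^2(G,\ZZ/\ell)\ne0$. By duality,
$H^2_c(X)=H^2_c(U)\neq0$.

Let $|E|\ge3$, and consider the two cases of Lemma \ref{murty}. Note that
$M$ has no loops and no coloops. If $M/e$ is connected, then
$H^r_c(X(G/e))\ne0$, so $H^{r+1}_c(W_e)\ne0$. This group injects into
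$H^{r+1}_c(X)$, because $H^r_c(X(G\backslash e))=0$ by (a).

If $e$ and $f$ are parallel, then $M\backslash e$ is connected of rank
$r$, so $H^{r+1}_c(X(G\backslash e))\ne0$. Since $f$ is a loop of $M/e$,
we have $W_e\cong k^*\times k\times X'$, where $X'$ is the quotient by a
homocyclic group of rank $r-1$ on the nonempty set $E\setminus\{e,f\}$.
By (a) and the K\"unneth formula, $H^{r+2}_c(W_e)=0$. Hence
$H^{r+1}_c(X)$ maps onto $H^{r+1}_c(X(G\backslash e))$.
\end{proof}

\begin{cor}\label{lower}
Let $\varphi:V\to k^N$ be any finite morphism whose nonempty fibers are
the orbits of $G$. Suppose that its coordinates include $x_i$ for every
loop $i$ and $x_i^d$ for every coloop $i$. Then
\[\ara\varphi(V)\ge N-\delta(G).\]
\end{cor}

\begin{proof}
Let $t$ be the number of loops and coloops, and let $Z\subset\varphi(V)$
be the zero set of the $t$ coordinates in the statement. The product of
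the varieties $X(G^{(j)})$ with $|E_j|\ge2$ maps to $Z$ by a finite
bijective morphism. By Proposition \ref{cohomology} and the K\"unneth
formula, $H^{\delta(G)-t}_c(Z)\ne0$. If $\varphi(V)$ is defined by $s$
equations, then $Z$ is defined by $s+t$, and Lemma \ref{criterion} gives
$\delta(G)-t\ge N-s-t$.
\end{proof}

\section{Set-theoretic equations}

We now construct systems of equations that attain the bound of
Corollary \ref{lower}. All our varieties are parameterized by homogeneous
polynomials of positive degree, and we give each coordinate the degree of
the corresponding polynomial. In the constructions of this section,
\emph{equation} means homogeneous equation for this grading.

\begin{notation}
Until the statement of Theorem \ref{main} we assume that $M$ has no
loops. Then the powers $y_i=x_i^d$ are minimal generators of $k[V]^G$.
The other minimal generators are monomials $z_a=x^a$ with $0\le a_i<d$
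for all $i$. We write $\cA$ for the set of their exponents. For a
circuit $C$, let $\cA_C$ be the set of $a\in\cA$ with $\supp a\subset C$.
By Lemma \ref{cyclic}(b), these exponents have support equal to $C$. We
denote by $X_C\subset k^C\times k^{\cA_C}$ the image of $k^C$ under the
$y_i$, $i\in C$, and the $z_a$, $a\in\cA_C$. The letters $y$ and $z$ also
denote the coordinates of the ambient spaces, and $y^S=\prod_{i\in S}y_i$.
\end{notation}

\subsection*{Equations of a circuit}
The construction starts with the varieties $X_C$. In positive
characteristic the next proposition is a case of a theorem of Barile,
Morales and Thoma \cite{BMT}. In the two-valued case we use the method by
which Verdi \cite{Ve} treated rational normal curves.

\begin{prop}\label{circuit}
If $\chr k>0$ or if the circuit $C$ is two-valued, then $X_C$ is defined
by $|\cA_C|$ equations.
\end{prop}

\begin{proof}
Fix $i_0\in C$ and let $a\in\{1,\dots,d-1\}^C$ represent the element of
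$\Gamma_C$ with $a_{i_0}=1$. Every nonzero element of $\Gamma_C$ has a
nonzero entry at $i_0$, so $a\in\cA_C$. Every solution of
\begin{equation}\label{hyp}
z_a^d=y^a
\end{equation}
has the form $y_i=x_i^d$, $z_a=x^a$: choose any roots $x_i$ and multiply
$x_{i_0}$ by a suitable root of unity.

Suppose that $\chr k=p>0$, and let $q\ge d^2$ be a power of $p$. For each
$a'\in\cA_C$ other than $a$, choose $0\le j<d$ with $qa'\equiv ja$ modulo
$d$. The vector $qa'-ja$ is nonnegative, and the equation
\[z_{a'}^q=z_a^j\,y^{(qa'-ja)/d}\]
says that $z_{a'}^q=(x^{a'})^q$, that is, $z_{a'}=x^{a'}$. These equations
and (\ref{hyp}) define $X_C$.

Suppose now that $C$ is two-valued. If all the entries of $a$ are equal
to $1$, then $\cA_C=\{a\}$ and (\ref{hyp}) is enough. Otherwise
$C=C'\sqcup C''$, where $a$ takes the value $1$ on $C'$ and a unit $h$ on
$C''$. Let $u_1$ and $u_2$ be the products of the $x_i$ over $C'$ and over
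$C''$, and let $L=\ZZ(1,h)+d\ZZ^2$. Let
\[v_0=(d,0),\ v_1,\dots,v_t,\ v_{t+1}=(0,d)\]
be the minimal generators of the monoid $L\cap\NN^2$, ordered by slope.
All elements of $\Gamma_C$ are constant on $C'$ and on $C''$, so the
monomials with exponents in $\cA_C$ are $u^{v_1},\dots,u^{v_t}$. Let
$\Sigma_j\subset k^{j+1}$ be the toric surface with coordinates
$u^{v_0},\dots,u^{v_j}$. Then $X_C$ is the inverse image of $\Sigma_{t+1}$
under $(y,z)\mapsto(y^{C'},z,y^{C''})$, because any $d$-th root of
$y^{C'}$ or $y^{C''}$ is a product of $d$-th roots of its factors. Since
$\Sigma_1=k^2$, it suffices to show that $\Sigma_{j+1}$ is defined in
$\Sigma_j\times k$ by one equation, for $1\le j\le t$.

Two consecutive vectors $v_i,v_{i+1}$ form a basis of $L$
\cite[\S2.6]{Fu}. Hence $k[\Sigma_j]$ contains $u^v$ for every $v\in L$ in
the cone spanned by $v_0$ and $v_j$, and
$v_0+\alpha v_{j+1}=\beta v_j$ for some positive integers $\alpha,\beta$.
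Let $w$ be the last coordinate of $\Sigma_j\times k$ and put
\[F=u^{v_0}(w-u^{v_{j+1}})^\alpha
=\sum_{i=0}^\alpha(-1)^i\binom\alpha i\,u^{v_0+iv_{j+1}}\,w^{\alpha-i}.\]
The exponents $v_0+iv_{j+1}$ lie on the segment from $v_0$ to
$\beta v_j$, so $F$ is regular on $\Sigma_j\times k$. Where
$u^{v_0}\ne0$, the function $u^{v_{j+1}}$ is regular on $\Sigma_j$, and
both $\Sigma_{j+1}$ and $\{F=0\}$ are its graph. Where $u^{v_0}=0$, all the
monomials of $k[\Sigma_j]$ outside the ray of $v_j$ vanish, and
$F=\pm u^{\beta v_j}$. There the zero set of $F$ is the $w$-axis, which
is $\Sigma_{j+1}\cap\{u^{v_0}=0\}$. Thus $F$ defines $\Sigma_{j+1}$.
\end{proof}

\subsection*{Equations over a torus}
Inside a torus, a toric variety is a complete intersection defined by a
basis of its lattice of relations \cite{ES}. We need a version in which
only the variables $y_i$ are inverted.

\begin{lem}\label{torus}
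Let $T\subset E$ and let $w_1,\dots,w_t$ be monomials in the $x_i$,
$i\in T$. The image of $(y,w):(k^*)^T\to(k^*)^T\times k^t$ is defined by
$t$ equations.
\end{lem}

\begin{proof}
Let $\varepsilon_j$ be the least positive integer such that
$w_j^{\varepsilon_j}$ is a Laurent monomial in the $y_i$ and
$w_1,\dots,w_{j-1}$. This gives a relation
\[w_j^{\varepsilon_j}=y^{\beta}\,w_1^{\gamma_1}\cdots w_{j-1}^{\gamma_{j-1}},
\qquad\beta\in\ZZ^T,\]
and we may take $\gamma_i\ge0$ because $w_i^d$ is a monomial in $y$. By
induction on $j$, a solution of these $t$ equations has no zero
coordinate. They also generate all the multiplicative relations among the
$y_i$ and the $w_j$. So a solution defines a homomorphism to $k^*$ from
the group generated by these monomials. As $k^*$ is divisible, it
extends to all Laurent monomials in the $x_i$, and this gives a point of
$(k^*)^T$ that maps to the solution.
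\end{proof}

\subsection*{The recursion}
The next lemma combines equations on a hypersurface with equations on its
complement. Its proof uses the determinant argument behind the bound
$\mu(I)\le\mu(I/I^2)+1$ for the number of generators of an ideal
(see \cite{MK}). A similar perturbation of equations was used by Barile
and Terai \cite{BT} for monomial ideals.

\begin{lem}\label{glue}
Let $\emptyset\neq X\subset Z$ be affine algebraic sets defined by
homogeneous polynomials, and let $P\in k[Z]$ be homogeneous of positive
degree. Write $Z'=\{P=0\}$ and $Z_P=Z\setminus Z'$. Suppose that $X\cap Z'$
is defined in $Z'$ by $s$ equations, and that $X\cap Z_P$ is defined in
$Z_P$ by $s$ equations. Then $X$ is defined in $Z$ by $s+1$ equations.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_s\in k[Z]$ define $X\cap Z'$ in $Z'$. A power of $f_i$
lies in $I(X)+(P)$, so we may assume that $f_i\in I(X)$. Let
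$g_1,\dots,g_s\in k[Z_P]$ define $X\cap Z_P$. Replacing $g_i$ by
$g_i^{\deg P}P^{-\deg g_i}$, we may assume that $g_i$ has degree zero. Let
$J=(g_1,\dots,g_s)\subset k[Z_P]$.

Each $f_i$ has positive degree (a zero $f_i$ may be given any degree). By
the Nullstellensatz, after replacing $f_i$ by a suitable power we have
that $f_i|_{Z_P}\in J^2$, that $\deg f_i=a_i\deg P$ for an integer $a_i$,
and that $P^{a_i-1}g_i$ is the restriction of a homogeneous element
$h_i\in k[Z]$. Put
\[F_i=f_i+Ph_i,\qquad i=1,\dots,s.\]
On $Z_P$ we can write
\begin{equation}\label{matrix}
P^{-a_i}F_i=g_i+\sum_jb_{ij}g_j,
\end{equation}
where the $b_{ij}\in J$ have degree zero. The determinant of
$\mathrm{Id}+(b_{ij})$ is $1+\eta$, with $\eta\in J$ of degree zero.
Choose a homogeneous $h_0\in k[Z]$ that restricts to $P^a\eta$ for some
$a$, and put $F_0=Ph_0$.

The functions $F_0,\dots,F_s$ vanish on $X$. On $Z'$ they restrict to
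$0,f_1,\dots,f_s$, so there they define $X\cap Z'$. At a common zero in
$Z_P$ we have $\eta=0$, so the matrix $\mathrm{Id}+(b_{ij})$ is
invertible. Then (\ref{matrix}) shows that all the $g_i$ vanish, and the
point lies in $X$.
\end{proof}

We apply this lemma along the filtration of $k^E$ by nullity. Write
$\nu=\nu(E)$ and, for $0\le j\le\nu$,
\[Y_j=\{y\in k^E\mid\nu(\supp y)\le j\}.\]
This is a union of coordinate subspaces, and $Y_\nu=k^E$. For
$1\le j\le\nu$ put
\[P_j=\sum_{T\text{ cyclic},\ \nu(T)=j}(y^T)^{|E|!/|T|}.\]
Sums of this kind go back to Schmitt and Vogel \cite{SV}; for the
equations of $Y_0$, see also \cite{Va}. Let $y\in Y_j$ have support $S$.
If $\nu(S)<j$, all the terms of $P_j(y)$ vanish. If $\nu(S)=j$, then by
Lemma \ref{cyclic}(a) exactly one term is nonzero, the one with
$T=S^\circ$. Therefore
\begin{equation}\label{strata}
Y_{j-1}=Y_j\cap\{P_j=0\},\qquad
Y_j\setminus Y_{j-1}=\bigsqcup_{T\text{ cyclic},\ \nu(T)=j}U_T,
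\end{equation}
where $U_T=Y_j\cap\{y^T\ne0\}$. Each $U_T$ is open and closed in
$Y_j\setminus Y_{j-1}$, and $(\supp y)^\circ=T$ for all $y\in U_T$.

\begin{prop}\label{upper}
Suppose that $\nu\ge1$. Let $z_1,\dots,z_m$ be homogeneous invariants of
positive degree in which every variable has exponent less than $d$, and
let $\varphi=(y,z):V\to k^E\times k^m$. Assume that
\begin{itemize}
\item[(i)] for every nonempty cyclic set $T$, the image under $\varphi$ of
the vectors with support $T$ is defined in $(k^*)^T\times k^m$ by $m$
equations.
\end{itemize}
Then $\varphi(V)$ is defined by $m+\nu$ equations. If moreover
\begin{itemize}
\item[(ii)] $\varphi(V)\cap(Y_1\times k^m)$ is defined in $Y_1\times k^m$
by $m$ equations,
\end{itemize}
then $\varphi(V)$ is defined by $m+\nu-1$ equations.
\end{prop}

\begin{proof}
The map $\varphi$ is finite, so its image is closed. Put
$Z_j=Y_j\times k^m$ and $X_j=\varphi(V)\cap Z_j$. Let $v\in V$ have
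support $S$. If $x^a$ occurs in some $z_i$ and does not vanish at $v$,
then $a$ gives an element of $\Gamma_S$ with the same support as $a$, and
so $\supp a\subset S^\circ$. Hence $z(v)$ does not change if the
coordinates of $v$ outside $S^\circ$ are set to zero.

It follows that $X_0$ is defined in $Z_0$ by $z_1=\dots=z_m=0$. It also
follows that $X_j\cap(U_T\times k^m)$ is the inverse image of the set in
(i) under the projection $U_T\times k^m\to(k^*)^T\times k^m$, so it is
defined by $m$ equations. Using powers of $P_j$ as in the proof of
Lemma \ref{glue}, we can take them of degree zero. By (\ref{strata}), the
systems for the different sets $T$ then form a single system of $m$
equations for $X_j\setminus X_{j-1}$ in $Z_j\setminus Z_{j-1}$.

Suppose that $X_{j-1}$ is defined in $Z_{j-1}$ by $s\ge m$ equations. We
add zeros to the system just found and apply Lemma \ref{glue} to
$X_j\subset Z_j$ and $P_j$. We obtain $s+1$ equations for $X_j$ in $Z_j$.
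The two claims follow by starting this recursion at $X_0$ and at $X_1$,
respectively.
\end{proof}

We are ready to prove the main results.

\begin{thm}\label{main}
Let $G\subset\mu_d^E$ be a homocyclic group, for instance any subgroup
when $d$ is prime, and let $X=V/G\subset k^N$ be embedded by the minimal
generating invariants. If condition $(\ast)$ holds, then
\[\ara X=N-\delta(G),\]
and the equations can be chosen homogeneous. In general,
\[N-\delta(G)\le\ara X\le N-\delta(G)+c',\]
where $c'$ is the number of connected components of $M(G)$ that contain a
circuit which is not two-valued.
\end{thm}

\begin{proof}
The lower bound is Corollary \ref{lower}. The numbers $N$, $\delta(G)$ and
$c'$ are additive over the components, and a component with one element
needs no equations. So for the upper bounds we may assume that $M$ is
connected and $|E|\ge2$. Then $M$ has no loops, $\nu\ge1$ and, with
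$m=|\cA|$,
\[N-\delta(G)=|E|+m-(r+1)=m+\nu-1.\]
We apply Proposition \ref{upper} to the monomials $z_a$, $a\in\cA$.
Condition (i) holds: take the equations $z_a=0$ for
$\supp a\not\subset T$, and apply Lemma \ref{torus} to the other $z_a$.
This gives $\ara X\le N-\delta(G)+1$.

It remains to check (ii) under condition ($\ast$). Take the equations of
Proposition \ref{circuit} for every circuit $C$, together with $z_a=0$
for every $a\in\cA$ whose support is not a circuit. The sets $\cA_C$ are
disjoint, so these are $m$ equations. Let $y\in Y_1$ have support $S$.
By Lemma \ref{cyclic}, either $S^\circ$ is empty and $S$ contains no
circuit, or $S^\circ$ is the only circuit contained in $S$. Hence the
equations hold at the points of $X$ over $y$.

Conversely, let $(y,z)$ be a solution. If $C\not\subset S$, the equations
of $X_C$ force $z_a=0$ for all $a\in\cA_C$. If $S^\circ$ is a circuit, its
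equations provide roots $v_i$ of the $y_i$, $i\in S^\circ$, such that
$z_a=v^a$ for $a\in\cA_{S^\circ}$. Choose arbitrary $d$-th roots $v_i$ of
the remaining $y_i$. Then $v^a=0=z_a$ for all the other $a\in\cA$, so
$(y,z)$ is the image of $v$.
\end{proof}

\begin{cor}\label{KWconverse}
Let $G$ be homocyclic and suppose that $(\ast)$ holds. Then
\[\ara X-\codim X=\sum_{|E_j|\ge2}(\nu(E_j)-1),\]
where the $E_j$ are the connected components of $M$. Moreover, $X$ is a
set-theoretic complete intersection if and only if $G$ is generated by
elements $g$ with $\rank(g-1)\le2$.
\end{cor}

\begin{proof}
The difference is $|E|-\delta(G)$, which gives the formula. For the second
claim we may assume that $M$ is connected and $|E|\ge2$, so that there
are no coloops. If $\nu=1$, then $E$ is a circuit and
$G=\{g\in\mu_d^E\mid\prod g_i^{\gamma_i}=1\}$ for some units $\gamma_i$.
This group is generated by elements with two nontrivial entries.

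Conversely, suppose that $G$ is generated by such elements. If the
nontrivial entries of $g$ are $g_i$ and $g_j$, then
$\rho(E\setminus\{i,j\})<r$, so $i$ and $j$ are parallel in the dual
matroid. Thus $G$ is the product of its projections to the parallel
classes of the dual. As $M$ is connected, there is only one class, and so
the rank $\nu$ of the dual is $1$.
\end{proof}

\begin{thm}\label{minors}
If $n\ge3$ and $\chr k\ne2$, the variety $\cP_n\subset k^{2^n-1}$ of
principal minors of symmetric $n\times n$ matrices has arithmetical rank
$2^n-2n-1$.
\end{thm}

\begin{proof}
We work with the map $\psi$ of subsection \ref{pm}. By
Lemma \ref{induced}, Corollary \ref{lower} and (\ref{deltapm}), we have
$\ara\cP_n\ge2^n-1-2n$.

The image of $\psi$ is the product of $k^n$ with the image of the map
$\varphi=(y_{ij},z_I)$, defined on the matrices with zero diagonal. We
apply Proposition \ref{upper} to $\varphi$, with
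\[m=2^n-1-n-\binom n2,\qquad\nu=\binom n2-n+1.\]
Let $T$ be a cyclic set of edges. By Lemma \ref{induced}, on the vectors
with support $T$ the coordinates $z_I$ attached to the induced cycles of
$T$ are monomials, and Lemma \ref{torus} gives one equation for each of
them. Every other $z_I$ is a polynomial in these and the
$y_{ij}^{\pm1}$, which gives one equation for each of the remaining
coordinates. So (i) holds.

For (ii), take the $m$ equations
\begin{equation}\label{base}
z_I^2=\sum_{C\text{ has vertex set }I}y^C,\qquad|I|\ge3.
\end{equation}
The support of a point $y\in Y_1$ is a graph with at most one cycle. If it
has none, the equations say that all the $z_I$ vanish. If it has a cycle
$C$, they say that $z_I^2=y^C$ for its vertex set $I$ and that the other
$z_I$ vanish. Both square roots of $y^C$ are values of $x^C$, so in either
case the solutions are the points of the image of $\varphi$ over $y$.
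We conclude that $\cP_n$ is defined by $m+\nu-1=2^n-2n-1$ equations.
\end{proof}

\begin{rem}\label{gap}
Condition ($\ast$) is used only in Proposition \ref{circuit}. We do not
know whether $X_C$ is a set-theoretic complete intersection for every
circuit in characteristic zero. However, the lower bound is always
attained by a variety homeomorphic to $V/G$. For each circuit $C$ with
$|C|\ge2$, keep the coordinate $z_a$ of (\ref{hyp}) and discard the other
coordinates indexed by $\cA_C$. Let $X'\subset k^{N'}$ be the resulting
projection of $X$. By Lemma \ref{cyclic}(c), on the vectors with a given
support every nonzero invariant monomial is a Laurent monomial in the
remaining coordinates, so $X\to X'$ is finite and bijective. Each $X_C$ is
now replaced by the hypersurface (\ref{hyp}), and the proof of
Theorem \ref{main} gives $\ara X'=N'-\delta(G)$ for every homocyclic group
$G$.
\end{rem}

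\begin{example}
The variety $\cP_4\subset k^{15}$ has codimension $5$, and the relations of
\cite{HS} and \cite{Oe} give $20$ equations for it. By
Theorem \ref{minors}, the least possible number is $7$. The nonempty
cyclic sets are the seven cycles of $K_4$, the six graphs obtained by
deleting an edge, and $K_4$ itself. Their nullities are $1$, $2$ and $3$.

Over $Y_1$, the five equations (\ref{base}) are
\begin{align*}
z_{ijl}^2&=y_{ij}y_{il}y_{jl}\qquad(1\le i<j<l\le4),\\
z_{1234}^2&=y_{12}y_{23}y_{34}y_{14}+y_{12}y_{24}y_{34}y_{13}
+y_{13}y_{23}y_{24}y_{14}.
\end{align*}
Over the stratum where only $y_{34}$ vanishes, we keep the equations for
$z_{123}^2$ and $z_{124}^2$ and add
\[z_{134}=0,\qquad z_{234}=0,\qquad
z_{1234}=\frac{z_{123}z_{124}}{y_{12}}.\]
The other five edges are treated in the same way, and Lemma \ref{glue}
gives six equations over the hypersurface $Y_2=\{\prod y_{ij}=0\}$. Over
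its complement, we keep the equations for $z_{123}^2$, $z_{124}^2$ and
$z_{134}^2$ and add
\[z_{234}=\frac{z_{123}z_{124}z_{134}}{y_{12}y_{13}y_{14}},\qquad
z_{1234}=\frac{z_{123}z_{124}}{y_{12}}+\frac{z_{123}z_{134}}{y_{13}}
+\frac{z_{124}z_{134}}{y_{14}}.\]
A second application of Lemma \ref{glue} gives the seven equations of
$\cP_4$.
\end{example}

\begin{thebibliography}{BMT00}

\bibitem[AV21]{AV}
A.~Al~Ahmadieh and C.~Vinzant.
\newblock Characterizing principal minors of symmetric matrices via
determinantal multiaffine polynomials.
\newblock arXiv:2105.13444, 2021.

\bibitem[Bar95]{Ba95}
M.~Barile.
\newblock Arithmetical ranks of ideals associated to symmetric and
alternating matrices.
\newblock {\em J. Algebra}, 176:59--82, 1995.

\bibitem[Bar05]{Ba05}
M.~Barile.
\newblock A note on Veronese varieties.
\newblock arXiv:math/0504055, 2005.

\bibitem[Bar06]{Ba06}
M.~Barile.
\newblock On a special class of simplicial toric varieties.
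\newblock arXiv:math/0601668, 2006.

\bibitem[BL05]{BL}
M.~Barile and G.~Lyubeznik.
\newblock Set-theoretic complete intersections in characteristic $p$.
\newblock {\em Proc. Amer. Math. Soc.}, 133:3199--3209, 2005.

\bibitem[BMT00]{BMT}
M.~Barile, M.~Morales, and A.~Thoma.
\newblock On simplicial toric varieties which are set-theoretic complete
intersections.
\newblock {\em J. Algebra}, 226:880--892, 2000.

\bibitem[BS90]{BS}
W.~Bruns and R.~Schw\"anzl.
\newblock The number of equations defining a determinantal variety.
\newblock {\em Bull. London Math. Soc.}, 22:439--445, 1990.

\bibitem[BT10]{BT}
M.~Barile and N.~Terai.
\newblock Arithmetical ranks of Stanley--Reisner ideals of simplicial
complexes with a cone.
\newblock {\em Comm. Algebra}, 38:3686--3698, 2010.

\bibitem[EE73]{EE}
D.~Eisenbud and E.~G. Evans.
\newblock Every algebraic set in $n$-space is the intersection of $n$
hypersurfaces.
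\newblock {\em Invent. Math.}, 19:107--112, 1973.

\bibitem[ES80]{EnS}
G.~M. Engel and H.~Schneider.
\newblock Matrices diagonally similar to a symmetric matrix.
\newblock {\em Linear Algebra Appl.}, 29:131--138, 1980.

\bibitem[ES96]{ES}
D.~Eisenbud and B.~Sturmfels.
\newblock Binomial ideals.
\newblock {\em Duke Math. J.}, 84:1--45, 1996.

\bibitem[Ful93]{Fu}
W.~Fulton.
\newblock {\em Introduction to toric varieties}.
\newblock Princeton University Press, 1993.

\bibitem[HS07]{HS}
O.~Holtz and B.~Sturmfels.
\newblock Hyperdeterminantal relations among symmetric principal minors.
\newblock {\em J. Algebra}, 316:634--648, 2007.

\bibitem[Hug13]{Hu}
M.~Hughes.
\newblock {\em Quotients of spheres by linear actions of abelian groups}.
\newblock PhD thesis, Cornell University, 2013.

\bibitem[KW82]{KW}
V.~Kac and K.~Watanabe.
\newblock Finite linear groups whose ring of invariants is a complete
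intersection.
\newblock {\em Bull. Amer. Math. Soc.}, 6:221--223, 1982.

\bibitem[LS09]{LS}
S.~Lin and B.~Sturmfels.
\newblock Polynomial relations among principal minors of a
$4\times4$-matrix.
\newblock {\em J. Algebra}, 322:4121--4131, 2009.

\bibitem[Mil80]{Mi}
J.~S. Milne.
\newblock {\em \'Etale cohomology}.
\newblock Princeton University Press, 1980.

\bibitem[MK77]{MK}
N.~Mohan~Kumar.
\newblock Complete intersections.
\newblock {\em J. Math. Kyoto Univ.}, 17:533--538, 1977.

\bibitem[Mur74]{Mu}
U.~S.~R. Murty.
\newblock Extremal critically connected matroids.
\newblock {\em Discrete Math.}, 8:49--58, 1974.

\bibitem[Nak85]{Na}
H.~Nakajima.
\newblock Quotient complete intersections of affine spaces by finite
linear groups.
\newblock {\em Nagoya Math. J.}, 98:1--36, 1985.

\bibitem[Oed11]{Oe}
L.~Oeding.
\newblock Set-theoretic defining equations of the variety of principal
minors of symmetric matrices.
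\newblock {\em Algebra Number Theory}, 5:75--109, 2011.

\bibitem[Oxl92]{Ox}
J.~G. Oxley.
\newblock {\em Matroid theory}.
\newblock Oxford University Press, 1992.

\bibitem[SV79]{SV}
T.~Schmitt and W.~Vogel.
\newblock Note on set-theoretic intersections of subvarieties of
projective space.
\newblock {\em Math. Ann.}, 245:247--253, 1979.

\bibitem[Swa02]{Sw}
E.~Swartz.
\newblock Matroids and quotients of spheres.
\newblock {\em Math. Z.}, 241:247--269, 2002.

\bibitem[Var11]{Va}
M.~Varbaro.
\newblock Symbolic powers and matroids.
\newblock {\em Proc. Amer. Math. Soc.}, 139:2357--2366, 2011.

\bibitem[Ver79]{Ve}
L.~Verdi.
\newblock Le curve razionali normali come intersezioni complete
insiemistiche.
\newblock {\em Boll. Un. Mat. Ital. A (5)}, 16:385--390, 1979.

\bibitem[Wat80]{Wa}
K.~Watanabe.
\newblock Invariant subrings which are complete intersections, I
(invariant subrings of finite abelian groups).
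\newblock {\em Nagoya Math. J.}, 77:89--98, 1980.

\end{thebibliography}
\end{document}
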